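# On the Sample Complexity of Sufficient Dimension Reduction with a Large Structural Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to find the central space when its dimension $d$ is large. We work in the multiple-index model with $p$ Gaussian predictors, Gaussian noise, and an unknown link drawn from the Gaussian process with kernel $e^{-\alpha\|z-z'\|^2}$, which Huang, Tian and Lin proposed as a description of a typical link. As $d\to\infty$, with no restriction on $p\ge 2d$, there is a sharp threshold $n^*$. Below it, the minimax risk is within $o(1)$ of the risk of a random guess. Above it, the minimax risk tends to zero. When $\log p=o(d)$,
$$n^*\sim(1+\sigma^2)(1+8\alpha)^{d/4}\sqrt{2d(p-d)\log d},$$
where $\sigma^2$ is the noise variance. When $p$ exceeds an explicit exponential in $d$, the threshold is of order $dp\log d$. Thus the sample size $e^{\theta d}dp$ suggested by earlier work is not a statistical barrier. We show that it does describe the limit of statistical query algorithms, with $\theta=\frac12\log(1+4\alpha)$.

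## 1 Introduction

Sufficient dimension reduction (SDR) looks for the smallest subspace of $\mathbb R^p$ that carries all the information a predictor $X$ has about a response $Y$. In the multiple-index model $Y=f(B^\top X)+\sigma\epsilon$, with $B\in\mathbb R^{p\times d}$ and $f$ unknown, this *central space* is the column space of $B$, and $d$ is the *structural dimension*. Classical estimators include sliced inverse regression (SIR; Li, 1991) and principal Hessian directions (PHD; Li, 1992). The accuracy of SIR is governed by the generalized signal-to-noise ratio (gSNR), the $d$-th eigenvalue $\lambda_d$ of $\mathrm{Cov}(\mathbb E[X\mid Y])$ (Lin, Li, Huang and Liu, 2021).

In practice these methods deteriorate quickly as $d$ grows. Huang, Tian and Lin (2023), hereafter HTL, explained this through two theorems. First, if $f$ is drawn from a Gaussian process (GP), then $\lambda_d\lesssim e^{-\theta d}$ with high probability. Second, over a class of models with small gSNR $\lambda$, the minimax risk is at least of order $dp/(n\lambda)$. They concluded that, for a typical link, any SDR method needs about $e^{\theta d}dp$ observations.

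The two theorems do not imply this conclusion. The minimax bound is proved on a specially constructed family of links, and a GP link may carry information that $\mathbb E[X\mid Y]$ does not see. So the underlying question is open: *for a typical link, how large must $n$ be for any method to find the central space?*

Sharp results on Gaussian multiple-index models concern other settings. Barbier et al. (2019) treat one index and a known link. Troiani et al. (2024), Damian, Lee and Bruna (2025), Krzakala, Mergny and Piccolo (2026) and Latourelle-Vigeant and Misiakiewicz (2026) study efficient recovery with a fixed number of indices. Defilippis et al. (2026) allow many indices for separable links. Odin, Bachoc and Lagnoux (2024) prove consistency of GP posteriors for the central space in fixed dimension. To our knowledge, no sharp statistical threshold was known for an unknown nonparametric link with diverging $d$.

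### 1.1 Major contributions

Our first contribution is an all-or-nothing theorem for the minimax risk (Theorem 1). It holds for every $p\ge2d$. The transition occurs when an explicit information quantity reaches $\frac12d(p-d)\log d$.

Our second contribution is the value of the threshold (Theorem 2). We find the exact constant in two regimes and the exact exponent between them. For subexponential $p$, every method does need exponentially many observations, but the number grows only like $\sqrt p$. For sufficiently large $p$, the exponential cost disappears.

Our third contribution concerns computation (Theorem 3). PHD succeeds with $p(1+4\alpha)^{d/2}$ observations, up to factors polynomial in $d$ and $\log p$. Statistical query algorithms cannot do better when $p$ is at least a fixed power of $d$. Together these results give the following answer.

> *For a typical link, the central space can be found at a sample size exponentially smaller than $p(1+4\alpha)^{d/2}$. This larger quantity is the limit of statistical query algorithms.*

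We also show that, under Gaussian noise, the gSNR is exponentially small for every Lipschitz link, random or not (Theorem 4).

### 1.2 Organization of the paper

Section 2 defines the model and the threshold. Section 3 states the statistical results and sketches their proof. Section 4 treats efficient methods, and Section 5 discusses limitations. The appendices contain complete proofs.

### 1.3 Notation

Let $\mathbb O(p,d)$ be the set of $p\times d$ matrices with orthonormal columns, and let $\pi$ be its uniform distribution. Write
$$\Pi_B=BB^\top,\qquad L(B',B)=\|\Pi_{B'}-\Pi_B\|_F^2,\qquad \rho(B,B')=\tfrac12L(B',B).$$
For operators, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Hilbert–Schmidt and trace norms. A kernel is identified with its integral operator on $L^2=L^2(N(0,I_d))$. Thus $K^2$ is an operator product, while $K(z,z')^2$ is a pointwise square.

The numbers $\alpha,\sigma>0$ are fixed, and
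$$\tau=1+\sigma^2,\qquad s=\sqrt{1+8\alpha},\qquad r=\frac{s-1}{s+1}.$$
Positive constants $c,C$ may change from line to line and never depend on $(n,p,d)$. Limits are taken as $d\to\infty$, along an arbitrary sequence $p=p(d)\ge2d$.

## 2 The multiple-index model with a Gaussian process link

### 2.1 The model

We observe
$$Y_i=f(B^\top X_i)+\sigma\epsilon_i,\qquad X_i\sim N(0,I_p),\quad \epsilon_i\sim N(0,1),\quad i=1,\dots,n. \tag{1}$$
Here $B\in\mathbb O(p,d)$, and $f$ is a centered GP on $\mathbb R^d$ with covariance $K(z,z')=e^{-\alpha\|z-z'\|^2}$. The link, predictors and errors are independent. A single unobserved $f$ generates the whole sample. HTL use Gaussian noise in their GP experiments and bounded noise in their GP theorem. We use Gaussian noise throughout.

Let $\mathbb P_B$ be the law of the sample with $f$ integrated out. The minimax risk is
$$\mathcal R_n=\inf_{\widehat B}\sup_{B}\mathbb E_B\,L(\widehat B,B),$$
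where the infimum is over possibly randomized estimators with values in $\mathbb O(p,d)$. A uniformly random guess has risk $2d(1-d/p)$.

### 2.2 Information and entropy

Under $\mathbb P_B$, given the predictors, the responses are centered Gaussian with covariance
$$\Sigma=\big(K(B^\top X_i,B^\top X_j)\big)_{i,j\le n}+\sigma^2I_n.$$
Let $\mathbb Q$ be the law under which the responses are i.i.d. $N(0,\tau)$ and independent of the predictors. Put $\ell_B=d\mathbb P_B/d\mathbb Q$ and
$$J_n=\mathrm{KL}(\mathbb P_B\,\|\,\mathbb Q)=-\tfrac12\,\mathbb E\log\det(\Sigma/\tau).$$
This quantity depends on neither $B$ nor $p$.

**Proposition 1.** *The sequence $J_n$ is nondecreasing and convex, with $J_0=0$ and increments at most $\frac12\log(1+\sigma^{-2})$. For $n\ge2$,*
$$J_n\asymp\sum_{k\ge0}\binom{d+k-1}{k}\min\Big\{n(1-r)^dr^k,\ \big(n(1-r)^dr^k\big)^2\Big\}. \tag{2}$$

Define
$$H=\tfrac12\,d(p-d)\log d,\qquad n^*=\min\{n:J_n\ge H\}.$$
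To first order, $H$ is the entropy of the set of $d$-dimensional subspaces at Frobenius resolution one.

## 3 The sharp threshold for sufficient dimension reduction

### 3.1 The minimax risk

**Theorem 1 (All or nothing).** *Fix $\varepsilon\in(0,1)$.*

*(a) If $n\le(1-\varepsilon)n^*$, then $\mathcal R_n=2d(1-d/p)-o(1)$.*

*(b) If $n\ge(1+\varepsilon)n^*$, then $\mathcal R_n\to0$.*

The error in (a) is additive, although the risk itself is of order $d$. Below the threshold, not even one direction can be found. Indeed, the proof shows that for $B\sim\pi$,
$$\mathbb E\big\|\mathbb E[\Pi_B\mid\text{data}]-(d/p)I_p\big\|_F^2=o(1/d). \tag{3}$$
The estimator in (b) is a draw from the posterior distribution of $B$.

### 3.2 The value of the threshold

Let $h(x)=-\log(1-x)-\frac{x}{1-x}\log x$ be the entropy of the geometric distribution with ratio $x$.

**Theorem 2.** *Suppose that $d^{-1}\log p\to\gamma\in[0,\infty]$.*

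*(a) If $\gamma<h(r^2)$, then*
$$n^*\sim(1+\sigma^2)(1+8\alpha)^{d/4}\sqrt{2d(p-d)\log d}.$$

*(b) If $\gamma>h(r)$, then*
$$n^*\sim\frac{d(p-d)\log d}{\log(1+\sigma^{-2})}.$$

*(c) For every finite $\gamma$,*
$$\frac{\log n^*}{d}\to\max_{1\le t\le2}\frac{\gamma+\log(1-r^t)}{t}-\log(1-r).$$

Part (b) rules out a lower bound of order $e^{\theta d}dp$ for all estimators, for every $\theta>0$. This is so even though the gSNR of model (1) is exponentially small (Appendix E.3).

**Remark 1.** In regime (a), the central space is found long before the link can be learned. By Lemma 1 below, even an oracle who knows $B$ explains only a fraction $\asymp H/n^*\le e^{-cd}$ of the variance of $f$ at the threshold. The information comes from correlations among the $n^2$ pairs of responses, which is why $\sqrt p$ appears. A similar square-root gain occurs in the estimation of explained variance (Kong and Valiant, 2018).

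### 3.3 Sketch of proof

We use the conditional second moment method, which has produced all-or-nothing theorems in parametric models (Reeves, Xu and Zadik, 2019; Niles-Weed and Zadik, 2020). The difficulty here is the unknown link. The moment $\mathbb E_{\mathbb Q}[\ell_B\ell_{B'}]$ can be infinite, and the model ranges from one in which $f$ is invisible to one in which it is learned almost exactly.

We factor $\ell_B$ into one-step predictive densities. The main step, Lemma 3, shows that these densities are *noise sensitive*, uniformly over perturbations of the subspace. If $\rho(B,B')\ge\log^2d$, almost none of the predictive signal under $B$ is visible through $B'^\top X$. A supermartingale argument then shows that, on a likely event, $\ell_B$ and $\ell_{B'}$ are nearly uncorrelated.

The remaining $B'$ have prior mass about $e^{-H}$ and likelihood at most about $e^{J_n}$. They are negligible in the posterior when $J_n<H$, and they dominate it when $J_n>H$.

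## 4 Computationally efficient methods

### 4.1 The computational threshold

The PHD estimator consists of the eigenvectors of $\widehat M=n^{-1}\sum_iY_i(X_iX_i^\top-I_p)$ for the $d$ eigenvalues of largest absolute value.

A statistical query (SQ) algorithm (Kearns, 1998) chooses functions $\phi:\mathbb R^{p+1}\to[-1,1]$ adaptively. For each one, an oracle returns $\mathbb E[\phi(X,Y)\mid B,f]$ up to an error $\delta$, called the tolerance. Tolerance $\delta$ corresponds to a sample of size about $\delta^{-2}$.

**Theorem 3.** *Put $N=p(1+4\alpha)^{d/2}$.*

*(a) For $n\ge p$, the PHD estimator satisfies $L(\widehat B,B)=O_P\big(d^5(\log n)^3N/n\big)$.*

*(b) There are $c,C>0$ such that the following holds. Let $D\ge d+\log p$ and $p\ge Cd^2D$. Consider an SQ algorithm that makes at most $e^D$ queries with*
$$\delta^{-2}\le cN/(d^3D).$$
*Then there is a valid oracle for which the output satisfies $L(\widehat B,B)\ge2d-o(1)$ with probability $1-o(1)$ over $f$ and $B\sim\pi$. This holds even if the algorithm knows $f$.*

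Since $(1+8\alpha)^{1/4}<(1+4\alpha)^{1/2}$, Theorem 2 shows that $N/n^*$ is exponentially large for every $\gamma$. For the kernel in HTL's experiments, $\alpha=1/2$, and for subexponential $p$ the two thresholds are roughly $1.495^d\sqrt p$ and $1.732^dp$.

### 4.2 Decay of the gSNR for every link

The exponential decay found by HTL does not require a random link.

**Theorem 4.** *In (1), let $f$ be any deterministic function with $\|f(Z)-\mathbb Ef(Z)\|_{\psi_2}\le\kappa\sigma$ for $Z\sim N(0,I_d)$. Then $\lambda_d\le Ce^{-cd}$, where $c$ and $C$ depend only on $\kappa$.*

This covers all links with a bounded range or a bounded Lipschitz constant. A small gSNR is therefore the rule under additive Gaussian noise, and it cannot by itself separate easy problems from hard ones.

## 5 Discussions

For GP links, we have determined the sample size at which SDR becomes possible, and we have separated it from the sample size at which SQ algorithms succeed. Several limitations remain.

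- Theorems 1 and 2 use the squared exponential kernel, Gaussian noise, and known $(d,\alpha,\sigma)$. The constants should change for other kernels and noise laws.
- For $h(r^2)\le\gamma\le h(r)$, the threshold is sharp in terms of $J_n$, but (2) evaluates it only up to a constant factor.
- Theorem 3(b) is evidence of hardness. It is not a proof of hardness for all polynomial-time algorithms.

## Appendix A. Preliminaries and proof of Proposition 1

By Lemma 7, $K$ has an orthonormal eigenbasis $\phi_{\mathbf k}=\bigotimes_l\varphi_{k_l}$, $\mathbf k\in\mathbb N_0^d$. The eigenvalues are $\mu_{\mathbf k}=\prod_l\nu_{k_l}$, where $\nu_k=(1-r)r^k$. In particular,
$$\mathrm{Tr}\,K=1,\qquad \mathrm{Tr}\,K^2=s^{-d},\qquad \mu_*:=\|K\|=\Big(\frac2{1+s}\Big)^d.$$
Put $w_n(\mu)=\mu\min\{1,n\mu\}$ and $g_n=\mathrm{Tr}\,w_n(K)$.

### A.1 Predictive densities

Fix $B$ and let $Z_i=B^\top X_i$. Let $\Sigma_m$ be the leading $m\times m$ block of $\Sigma$, and let $k(z)=(K(z,Z_i))_{i\le m}$. Define
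$$\hat f_m(z)=k(z)^\top\Sigma_m^{-1}Y_{1:m},\qquad G_m(z,z')=k(z)^\top\Sigma_m^{-1}k(z').$$
Under $\mathbb P_B$, the posterior of $f$ after $m$ observations has mean $\hat f_m$ and covariance $K-G_m$. Given the *design* $Z_{1:m}$, the field $\hat f_m$ is centered Gaussian with covariance $G_m$. Also $0\preceq G_m\preceq G_{m+1}\preceq K$ as kernels.

For $x\in\mathbb R$ and $v\in[0,1]$, let $F(x,v)\in L^2(N(0,\tau))$ be the density of $N(x,\tau-v)$ with respect to $N(0,\tau)$. Set
$$u_m(z,\cdot)=F\big(\hat f_m(z),G_m(z,z)\big)-1.$$
Norms of $u_m$ are taken in $L^2(N(0,I_d)\otimes N(0,\tau))$. With $Z\sim N(0,I_d)$ independent of the sample, the chain rule gives
$$\ell_B=\prod_{m<n}\big(1+u_m(Z_{m+1},Y_{m+1})\big),\qquad J_{m+1}-J_m=-\tfrac12\mathbb E\log\Big(1-\frac{G_m(Z,Z)}\tau\Big). \tag{4}$$
Gaussian integration gives
$$\|F(x,v)\|^2=\frac{\tau\,e^{x^2/(\tau+v)}}{\sqrt{\tau^2-v^2}},\qquad \|\partial_xF(x,v)\|^2\le C(1+x^2)e^{x^2/(\tau+v)}. \tag{5}$$
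Let $(x,x')$ be centered Gaussian with variances $v,v'\le1$. Mehler's formula states that $F(x,v)=\sum_q(v/\tau)^{q/2}h_q(x/\sqrt v)\,h_q(\cdot/\sqrt\tau)$, where the $h_q$ are the orthonormal Hermite polynomials. Hence
$$\mathbb E\langle F(x,v),F(x',v')\rangle=\sum_{q\ge0}\big(\mathrm{Cov}(x,x')/\tau\big)^q. \tag{6}$$

The next lemma is the operator form of classical bounds on GP learning curves (Opper and Vivarelli, 1999; Sollich and Halees, 2002).

**Lemma 1.** $mK^2(mK+\tau)^{-1}\preceq\mathbb EG_m\preceq mK^2(mK+\sigma^2)^{-1}$. *In particular,* $c\,w_m(K)\preceq\mathbb EG_m\preceq C\,w_m(K)$.

*Proof.* Let $\Phi(z)=\sum_{\mathbf k}\sqrt{\mu_{\mathbf k}}\,\phi_{\mathbf k}(z)\phi_{\mathbf k}$, a unit vector of $L^2$. Let $S=\sum_{i\le m}\Phi(Z_i)\otimes\Phi(Z_i)$. Then
$$G_m=K^{1/2}S(S+\sigma^2)^{-1}K^{1/2}. \tag{7}$$
The upper bound follows from $\mathbb ES=mK$ and the operator concavity of $x/(x+\sigma^2)$.

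For the lower bound, take $a\in L^2$ and write
$$\langle a,G_ma\rangle=\max_{b\in\mathbb R^m}\Big\{2\sum_ib_i(Ka)(Z_i)-b^\top\Sigma_mb\Big\}.$$
Choose $b_i=e(Z_i)$, where $e=(mK+\tau)^{-1}Ka$. The expectation is at least
$$2m\langle e,Ka\rangle-m^2\langle e,Ke\rangle-m\tau\|e\|^2=m\langle Ka,(mK+\tau)^{-1}Ka\rangle.\qquad\square$$

*Proof of Proposition 1.* The increments in (4) are nonnegative and nondecreasing. They are at most $\frac12\log(\tau/\sigma^2)$ because $G_m(z,z)\le1$. By Lemma 1 they are of order $g_m$. Since $(m/n)g_n\le g_m\le g_n$ for $m\le n$, we get $J_n\asymp ng_n$, which is (2). $\square$

### A.2 Noise operators

Let $\mathcal W=\{W\in\mathbb R^{d\times d}:0\preceq W\preceq I\}$ and $\rho(W)=\mathrm{Tr}(I-W)$. A *$W$-correlated pair* is $(Z,Z')$ with $Z'=WZ+(I-W^2)^{1/2}\xi$, where $Z$ and $\xi$ are independent standard normal vectors. Define
$$\Gamma_Wa(z)=\mathbb E[a(Z')\mid Z=z].$$
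For functions of $(z,y)$, $\Gamma_W$ acts on $z$ only.

On the $k$-th Hermite chaos, $\Gamma_W$ acts as $W^{\otimes k}$. It follows that $0\preceq\Gamma_W\preceq I$ and
$$|\langle a,(\Gamma_W-\Gamma_{W'})a\rangle|\le\|W-W'\|\,\|\nabla a\|^2. \tag{8}$$
It also follows that, for $W=B^\top\Pi_{B'}B$,
$$\big\|\mathbb E[a(B^\top X)\mid B'^\top X]\big\|^2=\langle a,\Gamma_Wa\rangle,\qquad \rho(W)=\rho(B,B'). \tag{9}$$

**Lemma 2.** *For $W\in\mathcal W$ and a $W$-correlated pair $(Z,Z')$:*

1. $\mathrm{Tr}(\Gamma_Ww_n(K))\le e^{-c\rho(W)}g_n$;
2. $\mathrm{Tr}((I-\Gamma_W)w_n(K))\le C\rho(W)g_n$;
3. $\mathbb E[K(Z,Z')\mid Z]\le e^{-c\rho(W)}$.

*Proof.* Since $K$ commutes with rotations, we may take $W=\mathrm{diag}(x_1,\dots,x_d)$. Then
$$\langle\phi_{\mathbf k},\Gamma_W\phi_{\mathbf k}\rangle=\prod_lt_{k_l}(x_l),\qquad t_k(x):=\langle\varphi_k,\Gamma_x\varphi_k\rangle\in[0,1].$$

(1) We have $\sum_k\langle\varphi_k,1\rangle^2=1$, and no $\varphi_k$ is constant. So $\beta:=\max_k\langle\varphi_k,1\rangle^2<1$. Therefore $t_k(x)\le1-(1-\beta)(1-x)$, and the product is at most $e^{-(1-\beta)\rho(W)}$.

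(2) In dimension one, $\sum_k\nu_kt_k(x)=\mathbb EK(Z,Z')=(1+4\alpha(1-x))^{-1/2}$. Hence
$$\sum_k\nu_k(1-t_k(x))\le2\alpha(1-x).$$
Let $\mathbf k^l$ be $\mathbf k$ with its $l$-th entry set to zero. Since $w_n(\mu)/\mu$ is nondecreasing, $w_n(\mu_{\mathbf k})\le(\nu_{k_l}/\nu_0)\,w_n(\mu_{\mathbf k^l})$. Now use $1-\prod_lt_{k_l}\le\sum_l(1-t_{k_l})$ and sum over $\mathbf k$. This gives the bound $2\alpha\rho(W)g_n/\nu_0$.

(3) The conditional expectation is at most $\prod_l(1+2\alpha(1-x_l^2))^{-1/2}$. $\square$

## Appendix B. Uniform control of the predictive densities

By Proposition 1 and the monotonicity of $\mathcal R_n$, it suffices to prove Theorem 1 when
$$J_n=(1-\varepsilon)H+O(1)\ \text{ in part (a)},\qquad J_n=(1+\varepsilon)H+O(1)\ \text{ in part (b)}.$$
We assume this in Appendices B and C. Constants may depend on $\varepsilon$, and $d$ is large. Write
$$J=J_n,\qquad g=g_n,\qquad \rho_0=\log^2d.$$
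Then $ng\asymp J\asymp dp\log d$ and $g\ge s^{-d}$.

From $1\lesssim ng\le n^2s^{-d}$ we get $n\gtrsim s^{d/2}$. Also $g\ge s^{-d}\min\{n,1/\mu_*\}$. The ratio $s^{-d/2}/\mu_*=((1+s)/(2\sqrt s))^d$ grows exponentially. Together these facts give
$$\mu_*\le Ce^{-cd}g. \tag{10}$$
Let $\chi_b$ denote truncation to $[-b,b]$, and put $v_m=\chi_3\circ\hat f_m$.

**Lemma 3.** *Under $\mathbb P_B$:*

*(i) For $m\le n$, we have $\mathbb E\|u_m\|^2\le Cg$ and*
$$\mathbb E\sup_{\rho(W)\ge\rho_0}\langle u_m,\Gamma_Wu_m\rangle\le d^{-26}g.$$

*(ii) For each $m\in[n/2,n]$, with probability at least $1-Ce^{-cd}$,*
$$\langle v_m,(I-\Gamma_W)v_m\rangle\ge c\min\{\rho(W),1\}\,g\quad\text{for all }W\text{ with }\rho(W)\ge1/d.$$

*Proof.* **Step 1: discretization.** Let $\mathcal N\subset\mathcal W$ be an $e^{-d}g$-net in operator norm. Since $g\ge s^{-d}$, we can take $\log|\mathcal N|\le Cd^3$.

The functions $\hat f_m$ and $1+u_m$ are the posterior means of $f$ and $F(f(\cdot),1)$. By Jensen's inequality,
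$$\mathbb E\|\nabla v_m\|^2\le\mathbb E\|\nabla\hat f_m\|^2\le2\alpha d,\qquad \mathbb E\|\nabla_zu_m\|^2\le Cd.$$
The second bound uses (5), $\tau+1>2$, and the independence of $f(z)$ and $\nabla f(z)$.

By (8), replacing $W$ by its nearest net point changes the quadratic forms in the lemma by at most a random amount, uniform in $W$, with mean $O(de^{-d}g)$. It changes $\rho(W)$ by at most $de^{-d}$.

**Step 2: concentration over the design.** Fix an operator $0\preceq V\preceq I$ and let $T=\mathrm{Tr}(VG_m)$. Let $S_i$ and $T_i$ be $S$ and $T$ with observation $i$ deleted. Put $R=(S+\sigma^2)^{-1}$ and $\Phi_i=\Phi(Z_i)$. The Sherman–Morrison formula gives
$$\Delta_i:=SR-S_i(S_i+\sigma^2)^{-1}=\frac{\sigma^2\,R\Phi_i\otimes R\Phi_i}{1-\langle\Phi_i,R\Phi_i\rangle}.$$
This operator has rank one and $0\preceq\Delta_i\preceq I$. Since $S\succeq\Phi_i\otimes\Phi_i$, we have $\langle\Phi_i,R\Phi_i\rangle\le1/\tau$. Hence
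$$\sum_i\Delta_i\preceq\tau RSR\preceq(\tau/\sigma^2)SR.$$
By (7), it follows that $0\le T-T_i\le\mu_*$ and $\sum_i(T-T_i)\le(\tau/\sigma^2)T$.

Apply Lemma 9 to $T/\mu_*$, take a union bound over $V\in\{\Gamma_W,I-\Gamma_W:W\in\mathcal N\}$, and use (10). We obtain
$$\mathbb E\max_V\big|\mathrm{Tr}(VG_m)-\mathrm{Tr}(V\,\mathbb EG_m)\big|\le C\big(\sqrt{\mu_*gd^3}+\mu_*d^3\big)\le Ce^{-cd}g. \tag{11}$$

**Step 3: concentration over the responses.** Write $\mathbb E'$ for expectation given the design. Under $\mathbb E'$, $\hat f_m$ is a Gaussian element of $L^2$ whose covariance has norm at most $\mu_*$. Let $\Psi_W\ge0$, $W\in\mathcal N$, be $\Lambda$-Lipschitz functionals of $\hat f_m$. Gaussian concentration gives
$$\mathbb E'\max_{W\in\mathcal N}\big(\Psi_W-(\mathbb E'\Psi_W^2)^{1/2}\big)^2\le C\Lambda^2\mu_*d^3\le C\Lambda^2e^{-cd}g. \tag{12}$$

**Step 4: proof of (ii).** Take $\Psi_W=\|(I-\Gamma_W)^{1/2}v_m\|$, so that $\Lambda=1$.

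Let $(x,x')$ be centered Gaussian with variances at most one. By Cauchy–Schwarz, the event $\{|x|\vee|x'|>3\}$ contributes less than half of $\mathbb E(x-x')^2$. Therefore
$$\mathbb E(\chi_3(x)-\chi_3(x'))^2\ge\tfrac12\mathbb E(x-x')^2.$$
For a $W$-correlated pair, $\langle a,(I-\Gamma_W)a\rangle=\frac12\mathbb E(a(Z)-a(Z'))^2$. Hence
$$\mathbb E'\Psi_W^2\ge\tfrac12\mathrm{Tr}((I-\Gamma_W)G_m).$$
By Lemmas 1 and 2, the mean of the right side is at least
$$c(1-e^{-c\rho(W)})g_m\ge c\min\{\rho(W),1\}g.$$
By Markov's inequality, the errors in Step 1, (11) and (12) are $o(g/d)$ outside an event of probability $Ce^{-cd}$. This proves (ii).

**Step 5: proof of (i).** By (6), $\mathbb E'\|u_m\|^2\le C\,\mathrm{Tr}\,G_m$, which gives the first claim. Also by (6),
$$\mathbb E'\langle u_m,\Gamma_Wu_m\rangle=\sum_{q\ge1}\tau^{-q}\,\mathbb E'\big[G_m(Z,Z')^q\big]$$
for an independent $W$-correlated pair. The term $q=1$ equals $\tau^{-1}\mathrm{Tr}(\Gamma_WG_m)$.

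For $q\ge2$, the Schur product theorem shows that the kernel
$$G_m(z,z')\big\{K(z,z')^{q-1}-G_m(z,z')^{q-1}\big\}$$
is positive semidefinite. Its expectation at $(Z,Z')$ is nonnegative because $\Gamma_W\succeq0$. Now use $2|G_m(z,z')|\le G_m(z,z)+G_m(z',z')$, the symmetry of the pair, and Lemma 2(3):
$$\mathbb E'[G_m(Z,Z')^q]\le\mathbb E'[G_m(Z,Z)K(Z,Z')]\le e^{-c\rho(W)}\,\mathrm{Tr}\,G_m.$$
Combining this with (11) and Lemmas 1 and 2, we obtain
$$\mathbb E\max_{W\in\mathcal N,\ \rho(W)\ge\rho_0-1}\mathbb E'\langle u_m,\Gamma_Wu_m\rangle\le Ce^{-c\rho_0}g. \tag{13}$$

It remains to remove $\mathbb E'$. Let $b^2=C_0\log d$, and define $\tilde u$ like $u_m$ with $\chi_b\circ\hat f_m$ in place of $\hat f_m$. For $x\sim N(0,v)$, (5) and the bound $(\tau-v)/(\tau+v)\ge c$ give
$$\mathbb E\big[\|F(x,v)\|^2\mathbf 1\{|x|>b\}\big]\le Ce^{-cb^2/v}\le Cv\,e^{-cb^2/2}.$$
Thus $\mathbb E\|u_m-\tilde u\|^2\le Cd^{-cC_0}g$.

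By (5), the functional $\Psi_W=\|\Gamma_W^{1/2}\tilde u\|$ is $Cd^{C_0}$-Lipschitz in $\hat f_m$. Step 1, (12) and (13) now bound the expected supremum in (i) by
$$C\big(d^{-cC_0}+e^{-c\log^2d}+d^{2C_0}e^{-cd}\big)g.$$
Choose $C_0$ large. $\square$

## Appendix C. Proof of Theorem 1

Let $\bar\ell=\int\ell_B\,d\pi(B)$ and $\zeta=(\log d)^{-1/4}$. Since $dp\log\log d=o(\zeta J)$, Lemma 8 gives
$$\log\pi\{B':\rho(B,B')\le t\}=-H+o(\zeta J)\qquad\text{for }t=\rho_0^{\pm1}. \tag{14}$$

Put $M=\tau^{-1}I-\Sigma^{-1}$, so that $\nabla_Y\log\ell_B=MY$ and $\|M\|\le\sigma^{-2}$. Let $a_i\ge-1/\tau$ be the eigenvalues of $\Sigma/\tau-I$. They sum to zero, so $2J=\mathbb E\sum_i\{a_i-\log(1+a_i)\}$. Consequently,
$$\sigma^2\,\mathbb E\|M\|_F^2\le\mathbb E_B\|MY\|^2=\mathbb E\sum_i\frac{a_i^2}{\tau(1+a_i)}\le CJ. \tag{15}$$

### C.1 The size of the likelihood

**Lemma 4.** *Under $\mathbb P_B$, each of $\log\ell_B$ and $\log\bar\ell$ is within $\zeta J$ of its mean with probability at least $1-C\zeta^2d^{-2}$.*

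*Proof.* Let $\ell=\int\ell_B\,d\nu$, where $\nu$ is either $\pi$ or a point mass, and draw $B$ from $\nu$. By rotation invariance, the conditional law of $\ell$ given $B$ is the same for all $B$ in the support of $\nu$. So it suffices to bound the variance of $\log\ell$ in this joint model.

Given $(B,f)$, the observations are i.i.d. Deleting the last one divides $\ell$ by its predictive density $1+\bar u(X_n,Y_n)$, where $\bar u$ is the posterior average of $u_{n-1}$. The Efron–Stein inequality, the bound $x\log^2x\le(x-1)^2$, and Jensen's inequality give
$$\mathbb E\,\mathrm{Var}(\log\ell\mid B,f)\le n\,\mathbb E\|\bar u\|^2\le n\,\mathbb E\|u_{n-1}\|^2\le CJ.$$

Next write $f=\sum\sqrt{\mu_{\mathbf k}}\,\xi_{\mathbf k}\phi_{\mathbf k}$ with i.i.d. standard normal $\xi_{\mathbf k}$. By exchangeability,
$$\partial_{\xi_{\mathbf k}}\mathbb E[\log\ell\mid B,f]=n\sqrt{\mu_{\mathbf k}}\;\mathbb E[\phi_{\mathbf k}(Z_1)\,\partial_{Y_1}\log\ell\mid B,f].$$
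Differentiation under the expectation is valid because $\|\nabla_Y\log\ell\|\le\sigma^{-2}\|Y\|$. The Gaussian Poincaré inequality and Bessel's inequality yield
$$\mathrm{Var}\big(\mathbb E[\log\ell\mid B,f]\big)\le n\mu_*\,\mathbb E\|\nabla_Y\log\ell\|^2.$$
The gradient $\nabla_Y\log\ell$ is the posterior mean of $\nabla_Y\log\ell_B$. By (15) and (10), the last bound is at most $Cn\mu_*J\le Ce^{-cd}J^2$.

Since $J\ge cd^2\log d$, the total variance is at most $C\zeta^4d^{-2}J^2$. Apply Chebyshev's inequality. $\square$

**Lemma 5.** $\mathrm{KL}(\mathbb P_B\|\mathbb P_{B'})\le CJ\sqrt{\rho(B,B')}$. *Consequently,* $\mathbb E_B\log\bar\ell\ge J-H-\zeta J$.

*Proof.* Choose bases so that $W=B^\top B'$ is diagonal with entries in $[0,1]$. Then $\rho(W)\le\rho:=\rho(B,B')$. Write $\Gamma=\Gamma_W$, and use primes for quantities built from $B'$.

For a kernel $A$, let $\mathrm{Off}(A)$ be the matrix with off-diagonal entries $A(Z_i',Z_j')$ and zero diagonal. The matrices $\Sigma$ and $\Sigma'$ have the same law and the same diagonal. Conditioning on the $Z_i'$, we get
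$$2\,\mathrm{KL}(\mathbb P_B\|\mathbb P_{B'})=\mathbb E\,\mathrm{Tr}\big(M'(\Sigma'-\Sigma)\big)=\mathbb E\,\mathrm{Tr}\big(M'\,\mathrm{Off}(K-\Gamma K\Gamma)\big).$$
For self-adjoint trace class $A$, we have $\mathbb E\|\mathrm{Off}(A)\|_F^2\le n^2\|A\|_F^2$. Expanding $A$ in its eigenfunctions also gives $\mathbb E\|\mathrm{Off}(A)\|_*\le2n\|A\|_*$.

Split $K=K_1+K_2$, where $K_1$ carries the eigenvalues above $1/n$. Then $w_n(K)=K_1+nK_2^2$. Since $(I-\Gamma)^2\preceq I-\Gamma$, Lemma 2(2) gives
$$\|(I-\Gamma)K_1^{1/2}\|_F^2+n\|(I-\Gamma)K_2\|_F^2\le C\rho g.$$
Write $K_i-\Gamma K_i\Gamma=(I-\Gamma)K_i+\Gamma K_i(I-\Gamma)$ and use $\mathrm{Tr}\,K_1\le g$. This gives
$$\|K_1-\Gamma K_1\Gamma\|_*\le Cg\sqrt\rho,\qquad \|K_2-\Gamma K_2\Gamma\|_F\le C\sqrt{\rho g/n}.$$
Pair the first term with $\|M'\|\le\sigma^{-2}$ and the second with (15). The divergence is at most $Cng\sqrt\rho+C\sqrt{J}\sqrt{ng\rho}\le CJ\sqrt\rho$.

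For the last claim, restrict the integral defining $\bar\ell$ to $\{B':\rho(B,B')\le1/\rho_0\}$. Then use Jensen's inequality, (14), and $\mathbb E_B\log\ell_{B'}=J-\mathrm{KL}(\mathbb P_B\|\mathbb P_{B'})$. $\square$

### C.2 The conditional second moment

Let $\mathcal G_B$ be the set of samples satisfying the following conditions:

- (G1) $|\log\ell_B-J|\le\zeta J$.
- (G2) $\sum_{m<n}\|u_m\|^2\le d^3J$ and $\sum_{m<n}\sup_{\rho(W)\ge\rho_0}\langle u_m,\Gamma_Wu_m\rangle\le d^{-23}J$.
- (G3) The conclusion of Lemma 3(ii) holds for at least half of the indices $m\in[n/2,n)$.

By Lemmas 3 and 4 and Markov's inequality,
$$\mathbb P_B(\mathcal G_B^c)\le C\zeta^2d^{-2}. \tag{16}$$
Define $\Xi(B,B')=\mathbb E_{\mathbb Q}\big[\ell_B\ell_{B'}\mathbf 1_{\mathcal G_B\cap\mathcal G_{B'}}\big]$.

**Lemma 6.** *With $\rho=\rho(B,B')$,*
$$\log\Xi(B,B')\le\begin{cases}J+\zeta J&\text{for all }\rho,\\ J+\zeta J-c\min\{\rho,1\}J&\text{if }\rho\ge1/d,\\ d^{-10}J&\text{if }\rho\ge\rho_0.\end{cases}$$

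*Proof.* The first bound follows from (G1) and $\mathbb E_{\mathbb Q}\ell_{B'}=1$. For the other two, let $W=B^\top\Pi_{B'}B$, work under $\mathbb Q$, and condition on the first $m$ observations.

Both $u_m$ and $u_m'$ integrate to zero in $y$. By (9) and Cauchy–Schwarz, the conditional mean of $(1+u_m)(1+u_m')$ at the next observation is at most $1+\langle u_m,\Gamma_Wu_m\rangle^{1/2}\|u_m'\|$. Iterating with (4) gives
$$\mathbb E_{\mathbb Q}\Big[\ell_B\ell_{B'}\exp\Big(-\sum_{m<n}\langle u_m,\Gamma_Wu_m\rangle^{1/2}\|u_m'\|\Big)\Big]\le1.$$
If $\rho\ge\rho_0$, then (G2) bounds the sum by $d^{-10}J$ on $\mathcal G_B\cap\mathcal G_{B'}$. This is the third bound.

For the second bound we use a Hellinger supermartingale, as in Walker (2004). Two normal laws with means $x,x'$ and variances at most $\tau$ have Hellinger affinity at most
$$e^{-(x-x')^2/(8\tau)}\le1-c(\chi_3(x)-\chi_3(x'))^2.$$
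So the conditional mean of $\sqrt{(1+u_m)(1+u_m')}$ is at most
$$1-c\,\mathbb E_X\big(v_m(B^\top X)-v_m'(B'^\top X)\big)^2\le1-c\langle v_m,(I-\Gamma_W)v_m\rangle,$$
where the last step uses (9). Iterating and using (G3) gives
$$\mathbb E_{\mathbb Q}\big[\sqrt{\ell_B\ell_{B'}}\,\mathbf 1_{\mathcal G_B}\big]\le e^{-c\min\{\rho,1\}J}.$$
Finally, $\sqrt{\ell_B\ell_{B'}}\le e^{J+\zeta J}$ on $\mathcal G_B\cap\mathcal G_{B'}$. $\square$

### C.3 Completion of the proof

Draw $B\sim\pi$, draw the sample from $\mathbb P_B$, and draw $B'$ from the posterior. The triple has density $\ell_B\ell_{B'}/\bar\ell$ with respect to $\pi\otimes\pi\otimes\mathbb Q$. This density is symmetric in $B$ and $B'$. So by (16), the event $\mathcal E=\mathcal G_B\cap\mathcal G_{B'}$ satisfies $\mathbb P(\mathcal E^c)\le C\zeta^2d^{-2}$.

**Part (b).** Let $t=J-H-2\zeta J$. By Lemmas 4 and 5, $\mathbb P(\log\bar\ell<t)\le C\zeta^2d^{-2}$. Split the range of $\rho$ at $\rho_0$, and apply Lemma 6 and (14):
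$$\begin{aligned}\mathbb P\big(\rho(B,B')\ge\sqrt\zeta,\ \mathcal E,\ \log\bar\ell\ge t\big)&\le e^{-t}\iint_{\rho\ge\sqrt\zeta}\Xi\,d\pi\,d\pi\\&\le e^{-(J-H)+2\zeta J+d^{-10}J}+e^{4\zeta J-c\sqrt\zeta J}\le d^{-3}.\end{aligned}$$
The last step uses $J-H=\varepsilon H+O(1)$. Since $L\le2d$, we conclude that
$$\mathbb EL(B',B)\le2\sqrt\zeta+C/d\to0.$$
The posterior draw is rotation equivariant, so its risk is the same at every $B$.

**Part (a).** Let $T=\mathrm{Tr}(\Pi_B\Pi_{B'})-d^2/p$. Then $\mathbb ET$ equals the left side of (3).

We first bound $T$ under the prior $\pi\otimes\pi$. We may take $\Pi_{B'}$ to be the projection onto the column space of a standard Gaussian $p\times d$ matrix $A$. Then $\mathbb E[AA^\top\mid\Pi_{B'}]=p\,\Pi_{B'}$, and $\mathrm{Tr}(\Pi_BAA^\top)$ is chi-squared with $d^2$ degrees of freedom. By Jensen's inequality,
$$\iint e^{\lambda T}d\pi\,d\pi\le e^{2\lambda^2d^2/p^2}\qquad(0\le\lambda\le p/4).$$
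Take $\lambda=\zeta p/d^2$. By Lemma 6, (14) and $T\le d$,
$$\begin{aligned}\mathbb E\big[e^{\lambda T}\bar\ell\,\mathbf 1_{\mathcal E}\big]=\iint e^{\lambda T}\,\Xi\,d\pi\,d\pi&\le e^{d^{-10}J+2\zeta^2d^{-2}}+e^{\lambda d+J-H+2\zeta J}\\&\le e^{d^{-10}J+2\zeta^2d^{-2}}+e^{-\varepsilon H/2}.\end{aligned}$$
We also have $\mathbb E[1/\bar\ell]=1$. Apply Jensen's inequality conditionally on $\mathcal E$ to these two expectations and add the results:
$$\lambda\,\mathbb E[T\mid\mathcal E]\le d^{-10}J+2\zeta^2d^{-2}+e^{-\varepsilon H/2}-2\log\mathbb P(\mathcal E).$$
Hence $\mathbb E[T\mid\mathcal E]\le C\zeta/d$. Moreover, $\mathbb E[T\mathbf 1_{\mathcal E^c}]\le d\,\mathbb P(\mathcal E^c)\le C\zeta^2/d$. This proves (3).

For any estimator, Cauchy–Schwarz and $\|\Pi_{\widehat B}\|_F^2=d$ now give
$$\mathbb E\,\mathrm{Tr}(\Pi_{\widehat B}\Pi_B)\le d^2/p+\sqrt{d\,\mathbb ET}=d^2/p+o(1).$$
So the Bayes risk, and hence $\mathcal R_n$, is at least $2d(1-d/p)-o(1)$. A random guess gives the matching upper bound. $\square$

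## Appendix D. Proof of Theorem 2

For $t\in[1,2]$, we have $\mathrm{Tr}\,K^t=\big((1-r)^t/(1-r^t)\big)^d$. Let $n_t=(H/\mathrm{Tr}\,K^t)^{1/t}$. Under the probability weights $\mu_{\mathbf k}^t/\mathrm{Tr}\,K^t$, the coordinates of $\mathbf k$ are i.i.d. geometric with ratio $r^t$. By the law of large numbers,
$$d^{-1}\log(n_t\mu_{\mathbf k})^t\to\gamma-h(r^t)\quad\text{in probability}. \tag{17}$$

**Part (c).** Since $\min\{x,x^2\}\le x^t$, Proposition 1 gives $n^*\ge cn_t$ for every $t\in[1,2]$.

For the reverse bound, choose $t$ as follows:

- $t=2$ if $\gamma\le h(r^2)$;
- $t=1$ if $\gamma\ge h(r)$;
- otherwise, the solution of $h(r^t)=\gamma$.

In each case, (17) shows that $x=n_t\mu_{\mathbf k}$ satisfies $\min\{x,x^2\}\ge e^{-o(d)}x^t$ with probability tending to one. Hence $J_{\lceil n_t\rceil}\ge e^{-o(d)}H$. By convexity, $n^*\le e^{o(d)}n_t$. Taking logarithms proves (c).

**Part (b).** Let $n\asymp H=n_1$ and fix $\eta>0$. By (17) and Lemma 1, $\mathbb E\,\mathrm{Tr}\,G_m\to1$ uniformly over $m\ge\eta n$. So $G_m(Z,Z)\to1$ in probability. By (4), $J_n\sim\frac n2\log(1+\sigma^{-2})$, which gives (b).

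**Part (a).** Let $n\asymp n_2=s^{d/2}\sqrt H$. It suffices to show that $J_n\sim n^2s^{-d}/(4\tau^2)$.

By (17), for a small $c_0>0$ we can split $K=K_1+K_2$ along its eigenspaces so that
$$\|K_1\|_F^2=o(s^{-d}),\qquad \|K_2\|\le e^{-c_0d}/n.$$
By (4) and Lemma 1, uniformly in $m<n$,
$$J_{m+1}-J_m\ge\frac{\mathbb E\,\mathrm{Tr}\,G_m}{2\tau}\ge(1-o(1))\frac{ms^{-d}}{2\tau^2}.$$
Summing over $m$ gives the lower bound.

For the upper bound, let $A=\Sigma/\tau-I=\mathrm{Off}(K)/\tau$, with eigenvalues $a_i$. Let $A_j=\mathrm{Off}(K_j)/\tau$. For $a\ge-1/\tau$ we have $a-\log(1+a)\le a^2/2+C\min\{|a|^3,1\}$. Hence
$$2J_n\le\frac{n^2s^{-d}}{2\tau^2}+C\,\mathbb E\sum_i\min\{|a_i|^3,1\}.$$
For all real $a,b$, we have $\min\{|a|^3,1\}\le8|b|^3+4(a-b)^2$. By the Hoffman–Wielandt inequality, the last sum is therefore at most $8\,\mathrm{Tr}|A_2|^3+4\|A_1\|_F^2$.

The second term has mean $o(n^2s^{-d})$. For the first, by Cauchy–Schwarz it is enough to prove $\mathbb E\,\mathrm{Tr}A_2^4=o(n^2s^{-d})$. Count closed walks of length four, and use $K_2^2(z,z)\le\|K_2\|$. With $Z,Z'$ independent,
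$$\tau^4\,\mathbb E\,\mathrm{Tr}A_2^4\le n^4\,\mathrm{Tr}K_2^4+2n^3\|K_2\|\,\mathrm{Tr}K_2^2+n^2\,\mathbb EK_2(Z,Z')^4.$$
The first two terms are $O(e^{-c_0d}n^2s^{-d})$. Since $|K_1(z,z')|\le1$,
$$\mathbb EK_2(Z,Z')^4\le8(1+16\alpha)^{-d/2}+8\|K_1\|_F^2=o(s^{-d}).\qquad\square$$

## Appendix E. Proofs of Theorems 3 and 4

Write $\beta_d=(1+4\alpha)^{-d/2}$.

### E.1 Proof of Theorem 3(a)

Given $f$, the mean of $\widehat M$ is $BM_fB^\top$, where $M_f=\mathbb E_Z[f(Z)(ZZ^\top-I_d)]$. The matrix $M_f$ is centered Gaussian, and its law is invariant under orthogonal conjugation. Its trace is therefore independent of its traceless part.

We have $K(z,z')=\mathbb Ee^{i\omega^\top(z-z')}$ with $\omega\sim N(0,2\alpha I_d)$. Hence
$$\mathrm{Var}(\mathrm{Tr}\,M_f)=\mathbb E\big[\|\omega\|^4e^{-\|\omega\|^2}\big]=d(d+2)\Big(\frac{2\alpha}{1+4\alpha}\Big)^2\beta_d.$$
Given the traceless part, each eigenvalue of $M_f$ is thus Gaussian with variance at least $c\beta_d$. With probability $1-O(1/d)$, all of them exceed $\sqrt{\beta_d}/d^2$ in absolute value.

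Each $Y_i$ is marginally $N(0,\tau)$. Symmetrization given $f$ and the noncommutative Khintchine inequality give
$$\begin{aligned}\mathbb E\|\widehat M-BM_fB^\top\|&\le\frac{C\sqrt{\log p}}n\,\mathbb E\Big[\max_i|Y_i|\,\max_i\|X_i\|\,\Big\|\sum_iX_iX_i^\top\Big\|^{1/2}\Big]+\frac C{\sqrt n}\\&\le C\sqrt{p(\log n)^3/n}.\end{aligned}$$
Wedin's theorem bounds the loss by $Cd\,\|\widehat M-BM_fB^\top\|^2d^4/\beta_d$. $\square$

### E.2 Proof of Theorem 3(b)

We follow the average correlation method (Feldman et al., 2017; Diakonikolas, Kane and Stewart, 2017), treating the linear term separately.

Let $U(z,\cdot)=F(f(z),1)$, and let $U=\sum_{k\ge0}U_k$ be its Hermite decomposition in $z$. Write $U^B(x,y)=U(B^\top x,y)$. Then $\mathbb E[\phi\mid B,f]=\langle\phi,U^B\rangle$ in $L^2(N(0,I_p)\otimes N(0,\tau))$, and $\|\phi\|\le1$. By (6), for $x\in[0,1]$,
$$\sum_{k\ge0}x^k\,\mathbb E\|U_k\|^2=\sum_{q\ge0}\tau^{-q}\big(1+4q\alpha(1-x)\big)^{-d/2}.$$
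Take $x=1/d$ and $x=1$, and note that $\|U_0\|\ge1$. By Markov's inequality, with probability $1-O(1/d)$,
$$\sum_{k\ge1}d^{-k}\|U_k\|^2\le d\beta_d,\qquad \|U\|^2\le d. \tag{18}$$
Fix such an $f$ and a query $\phi$. The hypothesis on the tolerance reads $\delta^2\ge d^3D\beta_d/(cp)$.

*The linear term.* Write $U_1(z,y)=z^\top a(y)$. Then $\langle\phi,U_1^B\rangle=\mathrm{Tr}(B^\top V)$, where $V=\mathbb E_{\mathbb Q}[\phi\,Xa(Y)^\top]$. By Cauchy–Schwarz, $\|V\|_F\le\|U_1\|\le d\sqrt{\beta_d}$. For small $c$, Lemma 10 gives
$$\pi\{B:|\langle\phi,U_1^B\rangle|>\delta/2\}\le e^{-2D}.$$

*The higher terms.* Let $\mathcal A=\{B:\sum_{k\ge2}\langle\phi,U_k^B\rangle>\delta/2\}$, and suppose that $\pi(\mathcal A)\ge e^{-2D}$. Draw $B,B'$ independently from $\pi(\cdot\mid\mathcal A)$. By Cauchy–Schwarz,
$$\frac{\delta^2}4\le\Big\|\mathbb E\sum_{k\ge2}U_k^B\Big\|^2\le\mathbb E\sum_{k\ge2}\|B^\top B'\|^k\|U_k\|^2.$$
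Put $x=C_1D/p$, which is at most $d^{-2}$ by the hypothesis on $p$. For large $C_1$, Lemma 10 shows that $\|B^\top B'\|^2>x$ has conditional probability at most $\beta_d/(dp)$. By (18), the right side is then at most $d^3x\beta_d+\beta_d/p$. This is a contradiction when $c$ is small. The same argument applies to $-\phi$.

Thus $\langle\phi,U_0\rangle$, which does not depend on $B$, is a valid answer outside a set of $\pi$-measure $3e^{-2D}$. Let the oracle give this answer whenever it is valid. Run the algorithm on these answers and take a union bound over its queries. With probability at least $1-3e^{-D}$, the actual output equals a matrix $\widehat B_0$ that is independent of $B$. Finally, $\mathbb E\,\mathrm{Tr}(\Pi_{\widehat B_0}\Pi_B)=d^2/p\to0$. $\square$

### E.3 Proof of Theorem 4

The argument uses moment matching, a standard device for Gaussian mixtures (Wu and Yang, 2020). Rescale so that $\sigma=1$ and $\mathbb Ef(Z)=0$.

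Choose a unit vector $v\in\mathbb R^d$ with $\mathbb E[v^\top Z\,f(Z)^k]=0$ for $k=1,\dots,d-1$. The same identity holds for $k=0$. Put $m(y)=\mathbb E[v^\top Z\mid Y=y]$, so that $\lambda_d\le\mathbb Em(Y)^2$.

Let $q$ be the product of $m$ and the density of $Y$. Its Fourier transform is $e^{-t^2/2}\,\mathbb E[v^\top Z\,e^{itf(Z)}]$. By Taylor's formula and Cauchy–Schwarz, the modulus of this transform is at most
$$e^{-t^2/2}\min\big\{1,\ (C\kappa|t|/\sqrt d)^d\big\}.$$
By Plancherel's theorem, $\|q\|_2\le Ce^{-cd}$. Since $Y$ is sub-Gaussian,
$$\mathbb E|m(Y)|\le(2\sqrt d)^{1/2}\|q\|_2+\mathbb P(|Y|>\sqrt d)^{1/2}\le Ce^{-cd}.$$
Finally, $\mathbb Em(Y)^2\le(\mathbb E|m(Y)|)^{2/3}(\mathbb Em(Y)^4)^{1/3}$ and $\mathbb Em(Y)^4\le3$. $\square$

For a GP link satisfying (18), every unit vector $v$ has $\mathbb E|m(Y)|\le\|U_1\|\le d\sqrt{\beta_d}$. The last step of the proof then shows that the gSNR of model (1) is exponentially small with probability $1-O(1/d)$.

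## Appendix F. Assisting lemmas

**Lemma 7** (Rasmussen and Williams, 2006, §4.3.1). *On $L^2(N(0,1))$, the kernel $e^{-\alpha(z-z')^2}$ has eigenvalues $(1-r)r^k$, $k\ge0$. Its eigenfunctions form an orthonormal basis, and each is a polynomial times $e^{-(s-1)z^2/4}$.*

**Lemma 8** (Szarek, 1982; Pajor, 1998). *For $p\ge2d$ and $0<t\le d$,*
$$\Big|\log\pi\{B':\rho(B,B')\le t\}+\tfrac12d(p-d)\log(d/t)\Big|\le Cd(p-d).$$
This is the volume form of the covering number bounds for the Grassmannian. The two forms are equivalent by homogeneity.

**Lemma 9** (Boucheron, Lugosi and Massart, 2009). *Let $T\ge0$ be a function of independent random variables, and let $T_i$ not depend on the $i$-th variable. Suppose that $0\le T-T_i\le1$ and $\sum_i(T-T_i)\le aT$ for some $a\ge1$. Then*
$$\mathbb P(|T-\mathbb ET|\ge t)\le2\exp\Big(-\frac{t^2}{2a(\mathbb ET+t)}\Big).$$

**Lemma 10** (see Meckes, 2019, Chapter 5). *Let $p\ge2d$ and $B\sim\pi$. If $\Psi$ is 1-Lipschitz in Frobenius norm, then $\pi(|\Psi-\mathbb E\Psi|>t)\le2e^{-cpt^2}$. For fixed $B'\in\mathbb O(p,d)$ and $x\ge Cd/p$, we have $\pi(\|B^\top B'\|^2>x)\le e^{-cpx}$.*
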